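# Inference for a Large Directed Acyclic Graph with Hidden Confounders and Few Unspecified Interventions

Claude

*Autonomous unpublished manuscript*

## Abstract

Instrument-based methods for learning a linear directed acyclic graph from interventions with unknown targets typically require a valid instrument for each of the $p$ variables, and hence at least $p$ interventions. We show that, with $r$ hidden confounders, $\Theta(r+\log p)$ additive interventions are necessary and sufficient to identify every such graph, for almost all intervention strengths. The graph may be complete or unfaithful, and no intervention needs to be a valid instrument. When $r=o(\log p)$, the optimal number is $(1+o(1))\log_2p$. We propose a peeling algorithm that learns the directions of confounding bias as it proceeds. For random strengths and nondegenerate confounding, it attains the optimal order in polynomial time. Its sample size is polynomial for fixed $r$, and for every $r$ if the confounding effects are Gaussian. It also yields asymptotically valid tests of directed edges and pathways. For sparse graphs, a variant allows arbitrary confounding and a sample size polylogarithmic in $p$.

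## 1. Introduction

A Gaussian distribution rarely determines the directed relations among its variables, and external interventions are the usual remedy. In genetics, the interventions are variants or perturbation experiments. Their targets are unknown, many act on numerous traits at once, and the traits share unmeasured causes. This article asks how many such interventions are needed to learn and test a directed acyclic graph (DAG), and whether any of them must be a valid instrument.

Li, Shen, and Pan (2023) identify a Gaussian DAG from unspecified additive interventions, provided that every variable has an instrument acting on it alone. They leave hidden confounding open. Chen et al. (2024) allow confounding when such instruments form a majority of each variable's candidates. Wang et al. (2024) and Zou et al. (2025) treat generalized linear and semiparametric models. These methods all need at least $p$ interventions. Other approaches use changes in error variances (Rothenhäusler et al., 2015; Taeb et al., 2021; Zou et al., 2026), which mean shifts do not produce. Logarithmically many experiments suffice for faithful, unconfounded graphs under hard interventions with known targets (Eberhardt et al., 2005). Fewer instruments than treatments can suffice for a single outcome, if its causes are sparse (Pfister and Peters, 2022) or the treatments follow an identified factor model (Miao et al., 2023).

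Three obstacles arise for a general DAG with few interventions. First, an equation can have $p-1$ endogenous regressors, so the classical order condition fails. Second, a dense DAG can fit any covariance matrix, so the confounders cannot be separated by a sparse plus low-rank decomposition (Chandrasekaran et al., 2012; Frot et al., 2019). Third, solving the equations in sequence passes estimation error through $p$ stages, where it could grow exponentially.

Our starting observation is that the equations already solved determine a subspace of dimension $O(r)$ containing the confounding bias of the next regression. The interventions are needed only to locate a point in that subspace. This leads to the following contributions.

- For modeling, we prove identifiability under a separation condition on the unknown targets (Theorem 1). For in-degree at most $d$, the optimal number of interventions is $\Theta(\log p+\min(r,d))$ (Theorem 2).
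- For methodology, we give a peeling algorithm based on $O(p^2)$ least absolute deviation regressions, together with tests of edges and pathways.
- For theory, we show by a martingale argument that errors grow only polynomially along the recursion. This gives finite-sample recovery and valid inference with the optimal order of interventions (Theorems 3 and 5). Theorem 4 covers sparse graphs with $p\gg n$.

Several ingredients have earlier sources. Using the residuals of solved equations to identify later ones goes back to Chamberlain (1977) and Hausman and Taylor (1983), where the exclusions are known. Recognizing an equation by the sparsity of its coefficients is familiar from dictionary learning (Spielman et al., 2012; Anandkumar et al., 2013). Removing source nodes first follows Shimizu et al. (2011). The $\ell_1$ decoding arguments follow Candès and Tao (2005) and Karmalkar and Price (2019).

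Section 2 treats identifiability, Section 3 the methods, and Section 4 their theory. Section 5 concludes. Examples and proofs are in the Appendix.

## 2. Gaussian Directed Acyclic Graph with Interventions and Hidden Confounders

Consider $p\ge2$ primary variables $Y$ and $q$ intervention variables $X$ satisfying

$$Y=U^\top Y+W^\top X+\varepsilon,\qquad \varepsilon\sim N(0,\Sigma),\qquad \Sigma=D+\Gamma^\top\Gamma. \tag{1}$$

Here $U$ is the coefficient matrix of a DAG, $\varepsilon$ is independent of $X$, and $\mathbb EXX^\top$ is positive definite. The matrix $D$ is positive and diagonal, and $\Gamma\in\mathbb R^{r\times p}$ contains the effects of at most $r$ hidden confounders. The case $r=0$ is the model of Li et al. (2023), while $r=p-1$ permits every positive definite $\Sigma$.

Write $B=I-U$, and let $b_j,w_j,\gamma_j$ be the columns of $B,W,\Gamma$. The law of $Y$ given $X$ is equivalent to the pair

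$$V=WB^{-1},\qquad M=B^{-\top}\Sigma B^{-1},$$

its regression and covariance matrices.

A set $A$ is *ancestral* if it contains the parents of its members. A variable $j\notin A$ is a *source given $A$* if its parents all lie in $A$. A parent $k$ of $j$ is *unmediated* if $k\to j$ is the only directed path from $k$ to $j$. Vectors and matrices indexed by $A$ are padded with zeros when needed. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_0$ for the number of nonzero entries.

### 2.1 Identifiability without Instruments

Let $T_j=\{l:W_{lj}\ne0\}$ be the unknown set of interventions on $Y_j$. Define

$$s=\max_j|T_j|,\qquad \Delta=\min_{j\ne k}|T_j\cup T_k|-s.$$

For sets of equal size, the *separation* $\Delta$ is the least number of interventions that act on one variable and miss another.

Large separation is typical. Suppose each intervention acts on each variable independently with probability $\theta\in(0,1)$. By Hoeffding's inequality, $\Delta\ge\theta(1-\theta)q/2$ except with probability $p^2\exp(-\theta^2(1-\theta)^2q/8)$.

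**Theorem 1 (Identifiability).** *Fix $U$, $\Sigma$, and $T_1,\dots,T_p$. The following hold for Lebesgue-almost every $W$ with these supports.*

*(A) If $\Delta>2r$, no other model with at most $r$ confounders and at most $s$ interventions per variable has the same distribution.*

*(B) If $U$ has in-degree at most $d$ and $\Delta>d$, no other model with in-degree at most $d$ and at most $s$ interventions per variable has the same distribution, whatever its error covariance.*

Theorem 1 is proved in Appendix B.2. Part (A) places no restriction on the values of $U$ or $\Gamma$, and competing models need not be generic. The number $s$ need not be known, since the true model uniquely minimizes $\max_j\|w_j\|_0$ in its class.

**Remark 1.** Appendix B.2 also proves three supplements.

(i) Any $h$ rows of $W$ may be arbitrary if $\Delta$ exceeds the stated bound by $h$. This covers interventions that act on the confounders.

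(ii) In case (A), the parameters can be computed from $(V,M)$ in $(pq)^{O(r+1)}$ operations.

(iii) The same computation succeeds for sets of very different sizes, provided that $|T_k\setminus T_j|>2r$ for all $k\ne j$ and no ancestor has zero total effect.

### 2.2 The Number of Interventions

Consider the models with at most $r$ confounders and in-degree at most $d$, where $0\le r<p$ and $1\le d<p$. Call $(T_1,\dots,T_p)$ *identifying* if, for every $(U,\Sigma)$ in this class and almost every $W$ with these supports, no other member with at most $s$ interventions per variable has the same distribution. Let $q^*(p,r,d)$ be the least $q$ for which identifying sets exist.

**Theorem 2 (Optimal number of interventions).** *For an absolute constant $C$,*

$$\max\{\log_2p,\ \min(r,d)\}\le q^*(p,r,d)\le C\{\log p+\min(r,d)\}.$$

*If $\min(r,d)=o(\log p)$, then $q^*(p,r,d)=(1+o(1))\log_2p$. The lower bound holds even when the targets are known.*

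The proof is in Appendix B.3. Thus unknown targets and $o(\log p)$ hidden confounders cost nothing to first order.

### 2.3 Problem Statement: Inference for a DAG

We wish to estimate $U$ and to test the two hypotheses considered by Li et al. (2023). Given a set $\mathcal H$ of ordered pairs, the *edge test* has null hypothesis $U_{kj}=0$ for all $(k,j)\in\mathcal H$. The *pathway test* has null hypothesis $U_{kj}=0$ for some $(k,j)\in\mathcal H$.

## 3. Methodology

Given $n$ observations with design matrix $\mathbf X$, let $\widehat V$ be the least squares estimate of $V$. Let $\widehat M$ be the residual covariance matrix, with divisor $n-q$.

### 3.1 Structure Learning via Peeling

For an ancestral set $A$ and $j\notin A$, define

$$a_j=e_j-M_A^{-1}M_{Aj},\qquad v_j=a_j^\top Ma_j,\qquad \Lambda_A=D_A^{-1}-\Sigma_A^{-1},\qquad L_A=B\Lambda_AB^\top.$$

The vector $a_j$ describes the regression of $Y_j$ on $Y_A$ given $X$, and $v_j$ is its residual variance. For a source, $a_j-b_j$ is the confounding bias.

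**Proposition 1.** *Let $j$ be a source given $A$.*

*(A) The rank of $\Lambda_A$ is at most $r$, and $b_j\in a_j+\operatorname{col}(L_A)$.*

*(B) If $\Gamma_A$ has rank $r$, then, with $^+$ denoting the pseudoinverse,*

$$D_{jj}=v_j-(b_j-a_j)^\top L_A^+(b_j-a_j),\qquad L_{A\cup\{j\}}=L_A+\frac{b_jb_j^\top}{D_{jj}}-\frac{a_ja_j^\top}{v_j}. \tag{2}$$

The proof is in Appendix B.1. Since $Vb_j=w_j$, part (A) suggests searching an $r$-dimensional affine space for the vector $b$ that makes $Vb$ sparse. Part (B) updates that space, much as a Kalman filter would.

To start the recursion, we solve the first $m$ equations without using the factor structure, where $3r\le m<p$. Let $A$ contain these variables, and let $S_1,S_2,S_3$ be its first three blocks of size $r$. The off-diagonal entries of $\Lambda_A$ are those of $-(B_A^\top M_AB_A)^{-1}$. As in Anderson and Rubin (1956), we complete the matrix by

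$$\Lambda_{ii}=\Lambda_{iS'}\Lambda_{SS'}^{-1}\Lambda_{Si},\qquad L_A=B_A\Lambda_{\cdot S_1}\Lambda_{S_1S_1}^{-1}\Lambda_{S_1\cdot}B_A^\top, \tag{3}$$

where $S,S'$ are the first two blocks not containing $i$. If $r=0$, we take $L_A=0$.

**Algorithm 1 (Peeling under hidden confounding).** Set $A=\emptyset$ and $\tau=n^{-1/4}$. Repeat the following until $A$ contains all variables.

1. Let $\mathcal K=\mathbb R^A$ if $|A|<m$, and $\mathcal K=\operatorname{col}(\widehat L)$ otherwise.
2. For each $j\notin A$, compute $\widehat a_j,\widehat v_j$ from $\widehat M$. Let $\widetilde b_j$ minimize $\|\widehat Vb\|_1$ over $b\in\widehat a_j+\mathcal K$, and put $Z_j=\{l:|(\widehat V\widetilde b_j)_l|\le\tau\widehat v_j^{1/2}\}$.
3. Select the $j$ with the largest $|Z_j|$, breaking ties by index. Let $\widehat b_j$ minimize $\|\widehat V_{Z_j\cdot}b\|$ over $b\in\widehat a_j+\mathcal K$.
4. If $|A|\ge m$, update $\widehat L$ by the sample version of (2). Add $j$ to $A$. If now $|A|=m$, initialize $\widehat L$ by the sample version of (3).

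Return the order of selection, the sets $\widehat T_j=Z_j^c$, and $\widehat U=I-\widehat B$.

The algorithm solves $O(p^2)$ linear programs and is equivariant under rescaling of the primary variables.

For in-degree at most $d$, a variant needs no model for the confounders.

**Algorithm 2 (Sparse graphs).** For each $j\notin A$, minimize $\|\widehat Vb\|_1+\lambda\|b\|_1$ over $b\in e_j+\mathbb R^A$. Keep only the $d$ coordinates in $A$ of largest magnitude, together with coordinate $j$, and call the result $\widehat b_j$. Add to $A$ a variable for which $\widehat V\widehat b_j$ has the fewest entries exceeding $\tau=n^{-1/4}$ in magnitude, and record its $\widehat b_j$. Repeat until $A$ contains all variables.

### 3.2 Inference for a DAG

Let $\widehat{\mathcal D}$ contain the pairs $(k,j)\in\mathcal H$ for which Algorithm 1 selects $k$ before $j$. Hold the order and the sets $Z_j$ fixed, and differentiate $\widehat U$ with respect to $(\widehat V,\widehat M)$ by the chain rule.

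For a linear combination of the entries of $\widehat U_{\widehat{\mathcal D}}$ with gradient $(J,K)$, where $K$ is symmetric, estimate the variance by

$$\operatorname{tr}\{J^\top(\mathbf X^\top\mathbf X)^{-1}J\widehat M\}+\frac{2}{n-q}\operatorname{tr}(K\widehat MK\widehat M). \tag{4}$$

This defines a covariance matrix $\widehat\Xi$. The edge test compares $\widehat U_{\widehat{\mathcal D}}^\top\widehat\Xi^{-1}\widehat U_{\widehat{\mathcal D}}$ with $\chi^2_{|\widehat{\mathcal D}|}$, and its p-value is one if $\widehat{\mathcal D}$ is empty. The pathway test uses the largest of the single-edge p-values.

## 4. Theory

### 4.1 Consistency of Structure Learning

We condition on $\mathbf X$. From now on, $c$ and $C$ denote positive constants depending only on the constants $\rho,c_0$ below.

**Assumption 1.** The sets $T_j$ are fixed, with $\Delta\ge\rho q$. The nonzero entries of $W$ are independent and symmetrically distributed, with densities and sub-Gaussian norms at most $c_0$.

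**Assumption 2.** For some $\kappa\ge\max(q,2)$, the eigenvalues of $\mathbf X^\top\mathbf X/n$ lie in $[1/\kappa,\kappa]$, and $|U_{kj}|\ge1/\kappa$ whenever $k$ is an unmediated parent of $j$.

Let $\pi$ be the topological order obtained by repeatedly removing the source with the smallest $|T_j|$, breaking ties by index. Let $S_1,S_2,S_3$ be its first three blocks of size $r$.

**Assumption 3.** We have $\kappa\ge\max(p,\|B\|,\|B^{-1}\|)$, and one of the following holds.

- (3A) The matrix $\Gamma$ is fixed, with $\|\Gamma\|\le\kappa$ and $\|\Gamma_{S_i}^{-1}\|\le\kappa$ for $i=1,2,3$.
- (3B) The columns of $\Gamma$ are independent $N(0,I_r)$ vectors, independent of $W$, and $m\ge C\log p$.

For Algorithm 1, these assumptions and the error bound refer to units in which $D=I$. The algorithm does not need to know these units.

**Theorem 3 (Arbitrary graphs).** *Suppose Assumptions 1–3 hold and $q\ge C(m+\log p)$. Put $\Phi=\kappa^{C(r+1)}$ under (3A) and $\Phi=\kappa^C$ under (3B). Outside an event of probability at most $1/p$ for $(W,\Gamma)$, the following holds for every $n\ge\Phi^{10}$. With probability at least $1-1/n$, Algorithm 1 returns $\pi$ and all the sets $T_j$, and*

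$$\|\widehat U-U\|_F\le\Phi\sqrt{\log(n)/n}.$$

The proof is in Appendix B.4. Taking $m$ as small as allowed gives $q=O(r+\log p)$, which is optimal by Theorem 2. Thresholding $\widehat U$ at the error bound recovers the graph when all edges exceed twice that bound.

**Theorem 4 (Sparse graphs).** *Suppose Assumptions 1–2 hold, the in-degree is at most $d\ge1$, $\|B\|,\|B^{-1}\|\le c_0$, and $\max_jM_{jj}\le\kappa$. The matrix $\Sigma$ is otherwise arbitrary. Let $q\ge Cd\log p$, and take $\lambda=cq/\sqrt d$ for a suitable constant $c$. Outside an event of probability at most $1/p$ for $W$, the following holds for every $n\ge\kappa^C$. With probability at least $1-1/n$, Algorithm 2 returns a topological order and*

$$\max_j\|\widehat b_j-b_j\|_1\le\kappa^C\sqrt{\log(n)/n}.$$

The proof is in Appendix B.5. Here $\kappa$ need not exceed $p$. For a well-conditioned design and edges bounded away from zero, a sample size polynomial in $d\log p$ suffices.

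### 4.2 Inferential Theory

Let $\mathcal D$ contain the pairs $(k,j)\in\mathcal H$ with $k$ before $j$ in $\pi$. All other entries of $U_{\mathcal H}$ are zero.

**Theorem 5 (Asymptotic inference).** *Consider a sequence of models satisfying the conditions of Theorem 3, with $(W,\Gamma)$ outside its exceptional event, $n\ge\Phi^{10}$, and $n\to\infty$. The dimensions $p,q,r$ may grow. Then $\mathbb P(\widehat{\mathcal D}=\mathcal D)\to1$. If $|\mathcal D|$ is fixed and positive, then*

$$\widehat\Xi^{-1/2}(\widehat U_{\mathcal D}-U_{\mathcal D})\overset d\longrightarrow N(0,I).$$

*Consequently, for fixed $|\mathcal H|$, both tests have asymptotic type-I error at most their nominal level.*

The proof is in Appendix B.6. The limit holds under alternatives as well, so it also provides confidence regions.

## 5. Summary

The number of unspecified interventions needed to identify a linear DAG is governed by the number of confounders, or the in-degree if that is smaller, and only logarithmically by the number of variables. Valid instruments are unnecessary, and for arbitrary graphs the optimal order is attained by a polynomial-time procedure with valid inference.

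The results have three limitations. They concern generic or random intervention strengths, so they do not contain the earlier results for prescribed strengths. The finite-sample theory needs a signal condition on unmediated edges, and Theorem 3 also needs nondegenerate confounding effects; Theorem 1 needs neither. Finally, the exponents in the sample size are not optimized, and numerical performance has not been studied.

## Appendix A. Illustrative Examples and Discussions

**Example 1 (Few interventions).** The extended binary Golay code has 2576 words of length 24 and weight 12, at mutual distance at least 8 (MacWilliams and Sloane, 1977). Their supports have $\Delta=4$. By Theorem 1, 24 interventions with unknown targets generically identify any DAG on 2576 variables with one hidden confounder. A valid instrument for every variable would require 2576 interventions.

**Example 2 (The null set is necessary).** Appendix A.1 of Li et al. (2023) exhibits an unconfounded model with $T_1=\{1,2,3\}$ and $T_2=\{2,3,4\}$, so that $\Delta=1$. At special strengths, it has the same distribution as a model with the edge reversed and three interventions per variable. Hence "almost every" cannot be removed from Theorem 1.

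## Appendix B. Technical Proofs

We use two facts throughout. For ancestral $A$, both $B$ and $B^{-1}$ preserve $\mathbb R^A$. Also, if $j\notin A$ is not a source, its topologically last parent $i\notin A$ is unmediated. Indeed, any other path from $i$ would enter $j$ through a later parent outside $A$. It follows that

$$b\in e_j+\mathbb R^A,\quad x=B^{-1}b\quad\Longrightarrow\quad Vb=Wx,\quad x_j=1,\quad x_i=U_{ij}. \tag{5}$$

The first two conclusions also hold when $j$ is a source.

### B.1 Proof of Proposition 1

Put $F=I+\Gamma_AD_A^{-1}\Gamma_A^\top$. Woodbury's identity gives

$$\Lambda_A=D_A^{-1}\Gamma_A^\top F^{-1}\Gamma_AD_A^{-1},\qquad \beta:=\Sigma_A^{-1}\Sigma_{Aj}=D_A^{-1}\Gamma_A^\top F^{-1}\gamma_j.$$

Thus $\Lambda_A$ has rank at most $r$, and $\beta\in\operatorname{col}(\Lambda_A)$. Given $X$, the residual of $Y_j$ on $Y_A$ equals the residual of $\varepsilon_j$ on $\varepsilon_A$. Therefore

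$$a_j=B(e_j-\beta),\qquad v_j=D_{jj}+\gamma_j^\top F^{-1}\gamma_j.$$

This proves (A).

For (B), choose $y\in\mathbb R^A$ with $\Gamma_AD_A^{-1}y=\gamma_j$. Then $\Lambda_Ay=\beta$, and

$$(b_j-a_j)^\top L_A^+(b_j-a_j)=y^\top\Lambda_Ay=\gamma_j^\top F^{-1}\gamma_j.$$

The update follows from the block inverse formula $\Sigma_{A\cup\{j\}}^{-1}=\Sigma_A^{-1}+(e_j-\beta)(e_j-\beta)^\top/v_j$. ∎

### B.2 Proof of Theorem 1 and Remark 1

**Lemma 1.** *Fix a subspace $\mathcal N$ of dimension $k$. For almost every $W$ with the given supports, every nonzero $x\in\mathcal N$ satisfies*

$$\|Wx\|_0\ge\Big|\bigcup_{i:x_i\ne0}T_i\Big|-(k-1).$$

*Proof.* Give the free entries of $W$ independent Gaussian laws. Fix distinct rows $l_1,\dots,l_k$, and let $\mathcal N_t$ be the subspace of $\mathcal N$ annihilated by the first $t$ of them. Condition on the rows before $l_t$. Either all vectors in $\mathcal N_{t-1}$ vanish on the targets of $l_t$, or almost surely $\dim\mathcal N_t<\dim\mathcal N_{t-1}$. This holds simultaneously for all choices of rows.

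A vector $x$ violating the bound is annihilated by $k$ rows whose targets meet its support. For these rows, the first alternative never occurs. Hence $\mathcal N_k=\{0\}$, although $x\in\mathcal N_k$. ∎

**Proof of (A).** Apply Lemma 1 to the finitely many subspaces

$$\operatorname{span}\{B^{-1}a_j,\ e_i,\ \Sigma_A^{-1}e_i:\ i\in S\}, \tag{6}$$

where $A$ is ancestral, $j\notin A$, $S\subseteq A$, and $|S|\le r$. They have dimension at most $2r+1$ and depend only on $(U,\Sigma)$.

Let primes denote a competing model, and proceed along a topological order of $U'$. Suppose an initial segment $A$ is ancestral for $U$, with $b_i'=b_i$ for $i\in A$. Since $\Sigma'=B'^\top MB'$, we have $\Sigma_A'=\Sigma_A$.

Let $j$ be the next variable. Proposition 1, applied to the competitor, gives $b_j'=a_j+B\beta'$ with

$$\beta'\in\operatorname{col}\{(D_A')^{-1}-\Sigma_A^{-1}\}.$$

This matrix has rank at most $r$, so at most $r$ of its columns span its range. Because $D'$ is diagonal, $x=B^{-1}b_j'$ lies in one of the subspaces (6).

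We have $x_j=1$ and $w_j'=Wx$. If $x_k\ne0$ for some $k\ne j$, then

$$\|w_j'\|_0\ge|T_j\cup T_k|-2r>s,$$

a contradiction. Thus $x=e_j$ and $b_j'=b_j$, so $A\cup\{j\}$ is ancestral for $U$. By induction $B'=B$, and then $W'=W$ and $\Sigma'=\Sigma$.

**Proof of (B).** Repeat the argument with the subspaces spanned by at most $d+1$ columns of $B^{-1}$. Each $B^{-1}b_j'$ lies in one of them.

**Proof of Remark 1.** For (i), apply Lemma 1 to the remaining rows. This lowers its bound by at most $h$.

For (ii), suppose the equations in $A$ are known, so that $B_A$ and $\Sigma_A$ are known. Minimize $\|Vb\|_0$ over $j\notin A$, $|S|\le r$, and

$$b\in a_j+B_A\operatorname{span}\{e_i,\Sigma_A^{-1}e_i:i\in S\}.$$

Every source contributes its true equation, so the minimum is at most $s$. By the argument for (A), each minimizer is the true equation of a source. On an affine space of dimension at most $2r$, a minimizer is found by trying all sets of at most $2r$ rows to annihilate.

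For (iii), consider an incorrect candidate $x=B^{-1}b$. If $j$ is a source, Lemma 1 gives $\|Wx\|_0>|T_j|$. Otherwise, $j$ has an ancestor $i\notin A$ that is a source, and $x_i$ is its nonzero total effect. Then $\|Wx\|_0>|T_i|$. In both cases a correct candidate has a smaller value. ∎

### B.3 Proof of Theorem 2

Suppose $T_j=T_k$. Take $\Sigma=I$ and the single edge $U_{jk}=1$. The model with the single edge $U'_{kj}=1/2$, error variances $1/2$ at $j$ and $2$ at $k$, and

$$w_j'=(w_j-w_k)/2,\qquad w_k'=w_j+w_k$$

has the same distribution. For almost every $W$, it also has the same targets. Identifying sets are therefore distinct, so $2^q\ge p$.

Next let $t=\min(r,d)$, and suppose $q<t$. Take $U=0$ and $\Sigma=I$. There is a nonzero $u$, supported on $\{1,\dots,t\}$, with $Wu=0$. Let $U'$ have $u$ as its column $t+1$ and zeros elsewhere. Then $W'=W$, and $\Sigma'=B'^\top B'$ differs from $I$ only in its leading block of size $t+1$. Subtracting the smallest eigenvalue of that block from its diagonal leaves a positive semidefinite matrix of rank at most $t$. Thus this competitor belongs to the class, and $q^*\ge t$.

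For the upper bound, put $t=\min(2r,d)$ and let $q\ge4t$. Greedily choose sets of size $\lfloor q/2\rfloor$ whose symmetric differences exceed $2t$. There are at least $2^q/(q+1)$ sets of this size. Each choice excludes at most $2^{qH(2t/q)}$ of them, where $H$ is binary entropy. We obtain $p$ sets with $\Delta>t$ whenever

$$q\{1-H(2t/q)\}-\log_2(q+1)\ge\log_2p.$$

Theorem 1 now gives both upper bounds. ∎

### B.4 Proof of Theorem 3

Write $P$ for a quantity $\kappa^C$ whose exponent may change between occurrences. Let $W^{(j)}$ consist of the rows of $W$ outside $T_j$. We use standard sub-Gaussian concentration and covering bounds (Vershynin, 2018, Chapters 2 and 4).

**Lemma 2.** *Suppose Assumption 1 holds. Fix $i\ne j$, a number $R\ge\kappa$, and a subspace $\mathcal N$ of dimension $k\le\rho q/2$. Except with probability $Ce^{Ck-cq}$, every $x\in\mathcal N$ has the following properties.*

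*(i) $\|Wx\|\le C\sqrt q\|x\|$.*

*(ii) If $x_j=0$, then $\|W^{(j)}x\|_1\ge cq\|x\|$ and $\|w_j+Wx\|_1\ge\|w_j\|_1+cq\|x\|$.*

*(iii) If $\|x\|\le R$ and $|x_i|,|x_j|\ge1/\kappa$, then more than $s$ entries of $Wx$ exceed $R^{-C}$ in magnitude.*

*Proof.* For a fixed unit vector $x$, the entries $(Wx)_l$ are independent and centered. Put $\sigma_l^2=\sum_{u:l\in T_u}x_u^2\le1$. Then $(Wx)_l$ has sub-Gaussian norm at most $C\sigma_l$ and variance at least $c\sigma_l^2$. Bernstein's inequality and a $1/2$-net give (i).

For (ii), the same moment bounds give $\mathbb E|(Wx)_l|\ge c\sigma_l\ge c\sigma_l^2$. Since $x_j=0$,

$$\mathbb E\|W^{(j)}x\|_1\ge c\sum_u x_u^2|T_u\setminus T_j|\ge c\rho q.$$

Also $Wx$ is independent of $w_j$. Hoeffding's inequality therefore shows that

$$h(x):=\|W^{(j)}x\|_1-\Big|\sum_{l\in T_j}\operatorname{sign}(W_{lj})(Wx)_l\Big|\ge cq$$

except with probability $Ce^{-cq}$. On (i), $h$ is $Cq$-Lipschitz on $\mathcal N$. A net of sufficiently small constant mesh extends the bound to all unit vectors in $\mathcal N\cap\{x_j=0\}$. Both claims follow, since $\|w_j+Wx\|_1\ge\|w_j\|_1+h(x)$.

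For (iii), let $\tau_0=R^{-C}$. Cover the set of admissible $x$ by at most $(CR\sqrt q/\tau_0)^k$ of its own points, with mesh $\tau_0/(C\sqrt q)$. On (i), a violation produces a net point with $|(Wx)_l|\le2\tau_0$ for at least $\rho q$ rows in $T_i\cup T_j$. By the density bound, each such row does so with probability at most $4c_0\kappa\tau_0$, independently. The total probability is at most

$$(CR\sqrt q/\tau_0)^{\rho q/2}\,2^q(4c_0\kappa\tau_0)^{\rho q}\le e^{-q},$$

once the exponent defining $\tau_0$ is large enough. ∎

**Step 1: The event for the parameters.** Relabel so that $\pi=(1,\dots,p)$, and recall that $D=I$. Put $A_t=\{1,\dots,t\}$, $\Lambda_t=\Lambda_{A_t}$, and $G_t=\Gamma_{A_t}\Gamma_{A_t}^\top$. Let $\mathcal N_t$ be $\mathbb R^{A_t}$ for $t<m$ and $\operatorname{col}(\Lambda_t)$ otherwise. Let $N=N_t$ be an orthonormal basis of it. For $j>t$, write $\nu_j=B^{-1}a_j$, computed with $A=A_t$. These objects do not depend on $W$.

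Condition on $\Gamma$, and apply Lemma 2 to every $\operatorname{span}(\mathcal N_t,\nu_j)$ and every $i\ne j$. The radius $R=P$ is specified in Step 4. Markov's inequality and the density bound also give $\|W\|\le P$ and $\min_{l\in T_j,\,j}|W_{lj}|\ge1/P$.

Under (3B), we further require $\|\Gamma\|,\|\Gamma_{S_i}^{-1}\|\le P$ and $G_t\succeq ctI$ for all $t\ge m$. The inverse bound holds because the distance of each column of $\Gamma_{S_i}$ from the span of the others is distributed as $|N(0,1)|$. The last bound follows from $t\ge\max(3r,C\log p)$ and

$$\mathbb P\{\lambda_{\min}(G_t)^{1/2}<\sqrt t-\sqrt r-u\}\le e^{-u^2/2}$$

(Davidson and Szarek, 2001).

With suitable constants, all these requirements hold except with probability $1/(2p)$. They imply that the nonzero eigenvalues of $\Lambda_t$ lie in $[1/P,1]$ for $t\ge m$.

**Step 2: The recursion with correct selections.** First run Algorithm 1 with the order and sets frozen at $\pi$ and $Z_j=T_j^c$.

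The update (2) never increases rank, even with noisy inputs. Indeed, if $f=b-a=Ly$ and $\sigma^2=v-y^\top f$, direct expansion gives

$$L+\frac{bb^\top}{\sigma^2}-\frac{aa^\top}{v}=\Big(I+\frac{ay^\top}{v}\Big)\Big(L+\frac{ff^\top}{\sigma^2}\Big)\Big(I+\frac{ya^\top}{v}\Big).$$

Hence $\widehat\Lambda_t=B^{-1}\widehat L_tB^{-\top}$ has rank at most $r$. If it is within $1/P$ of $\Lambda_t$, its range is that of $\widehat\Lambda_tN$.

For $j=t+1>m$, put $\widehat W^{(j)}=\widehat V_{T_j^c\cdot}B$ and $\widehat\nu=B^{-1}\widehat a_j$. The frozen step is then

$$\begin{aligned}
z&=-(\widehat W^{(j)}\widehat\Lambda_tN)^+\widehat W^{(j)}\widehat\nu,& x&=\widehat\nu+\widehat\Lambda_tNz,\\
\sigma^2&=\widehat v_j-z^\top N^\top\widehat\Lambda_tNz,&
\widehat\Lambda_{t+1}&=\widehat\Lambda_t+xx^\top/\sigma^2-\widehat\nu\widehat\nu^\top/\widehat v_j,
\end{aligned} \tag{7}$$

with output $\widehat b_j=Bx$.

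Writing $E^+=(E^\top E)^{-1}E^\top$ makes (7) a rational map of $(\widehat\Lambda_t,\widehat V,\widehat M)$, defined without a rank restriction. At the true values, $x=e_j$, $\sigma^2=1$, and

$$Nz=y:=\Gamma_{A_t}^\top G_t^{-1}\gamma_j.$$

The map uses a bounded number of matrix operations. By Step 1, every matrix it inverts has inverse norm at most $P$ at the truth. It is therefore holomorphic on a complex ball of radius $1/P$, with first and second derivatives bounded by $P$. The same holds for each of the first $m$ equations, which are computed separately, and for the initialization (3).

Let $\mathcal J_t$ be the derivative of $\widehat\Lambda_{t+1}$ with respect to $\widehat\Lambda_t$ at the truth. The least squares residual there is zero. Differentiating (7) along a symmetric $\delta$ supported on $A_t\times A_t$ thus gives

$$\mathcal J_t\delta=\delta+ue_j^\top+e_ju^\top+\alpha e_je_j^\top, \tag{8}$$

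where

$$u=\delta y-N(W^{(j)}N)^+W^{(j)}\delta y,\qquad \alpha=2y^\top u-y^\top\delta y.$$

**Step 3: Propagation of errors.** Bounding each $\mathcal J_t$ separately would lose an exponential factor. The next lemma uses the independence of the new column $w_j$ from the preceding ones.

**Lemma 3.** *Except with additional probability $1/(2p)$, every product $\mathcal J_t\cdots\mathcal J_i$, $m\le i\le t<p$, has norm at most $\Phi_0$. Here $\Phi_0=\kappa^{C(r+1)}$ under (3A) and $\Phi_0=\kappa^C$ under (3B).*

*Proof.* Put $Q=I+W^\top W/q$, and define $|x|_Q^2=x^\top Qx$ and $\|\delta\|_Q^2=\operatorname{tr}(Q\delta Q\delta)$. For objects supported on $A_t$, these norms involve only $w_1,\dots,w_t$. Since $Q\succeq I$, we have $|\delta y|_Q\le\|\delta\|_Q\|y\|$.

Let $j=t+1$, and let $\mathcal E_t$ be the event that

$$cq\|x\|^2\le\|W^{(j)}x\|^2\le\|Wx\|^2\le Cq\|x\|^2\quad\text{for all }x\in\mathcal N_t.$$

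Under (3B), include $G_t\succeq ctI$ in $\mathcal E_t$. This event depends only on the first $t$ columns of $(W,\Gamma)$ and is implied by Step 1. On it,

$$|u|_Q\le C|\delta y|_Q,\qquad |\alpha|\le C\|y\|\,|\delta y|_Q.$$

Expand the squared norm of (8), and take expectation over $w_j$, with $\delta$ depending only on earlier columns. We have $(Qe_j)_{A_t}=W_{\cdot A_t}^\top w_j/q$ and $Q_{jj}=1+\|w_j\|^2/q$. The two cross terms

$$4u^\top Q\delta Qe_j,\qquad 4\alpha Q_{jj}u^\top Qe_j$$

are odd in $w_j$ and have mean zero.

The remaining cross term is $2\alpha w_j^\top W\delta W^\top w_j/q^2$. The covariance of $w_j$ is diagonal and bounded, so the mean of this term is at most

$$C|\alpha|\sqrt q\,\|W\delta W^\top\|_F/q^2\le C|\alpha|\,\|\delta\|_Q/\sqrt q.$$

Since $\mathbb EQ_{jj}^2\le C$, the two new square terms contribute at most $C(|u|_Q^2+\alpha^2)$. Consequently, on $\mathcal E_t$,

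$$\mathbb E_{w_j}\|\mathcal J_t\delta\|_Q^2\le\|\delta\|_Q^2+C(1+\|y\|^2)|\delta y|_Q^2+C\|y\|^2\|\delta\|_Q^2/q. \tag{9}$$

Under (3A), the right side is at most $(1+\|y\|^2)^C\|\delta\|_Q^2$. Moreover,

$$1+\|y\|^2=1+\gamma_j^\top G_t^{-1}\gamma_j=\det G_{t+1}/\det G_t.$$

The factors telescope, and $\det G_p/\det G_m\le\kappa^{4r}$.

Under (3B), also average over $\gamma_j$. Given the earlier columns, $y$ is centered Gaussian, with covariance of rank $r$ and norm at most $C/t$. Hence

$$\mathbb E|\delta y|_Q^2\le C\|\delta\|_Q^2/t,\qquad \mathbb E\|y\|^2\le Cr/t.$$

Gaussian fourth moments give $\mathbb E(\|y\|^2|\delta y|_Q^2)\le3\,\mathbb E\|y\|^2\,\mathbb E|\delta y|_Q^2$. As $r\le\min(t,q)$, the factor in (9) is at most $1+C/t$. The product of these factors is at most $p^C$.

Now start from a fixed basis matrix at time $i$. Its expected squared $Q$-norm is at most $C$. Iterate the conditional bound, multiplying at each step by the indicator of $\mathcal E_t$. Finally, use $\|\delta\|_F\le\|\delta\|_Q$, Markov's inequality, and a union bound over $i$, $t$, and at most $p^2$ basis matrices. ∎

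Put $\eta=\|\widehat V-V\|_F+\|\widehat M-M\|_F$ and $\delta_t=\widehat\Lambda_t-\Lambda_t$. As long as $\eta,\|\delta_t\|_F\le1/P$, Step 2 gives

$$\|\delta_m\|_F\le P\eta,\qquad \delta_{t+1}=\mathcal J_t\delta_t+\xi_t,\qquad \|\xi_t\|_F\le P(\eta+\|\delta_t\|_F^2).$$

Solving the recursion and applying Lemma 3 yields

$$\|\delta_t\|_F\le P\Phi_0\Big(\eta+\max_{i<t}\|\delta_i\|_F^2\Big).$$

By induction, there is $\eta_0=1/(P\Phi_0^2)$ such that

$$\eta\le\eta_0\quad\Longrightarrow\quad \max_t\|\delta_t\|_F+\|\widehat U-U\|_F\le P\Phi_0\eta\le1. \tag{10}$$

This conclusion is deterministic given $(W,\Gamma)$, and it also holds for complex inputs.

The error $\widehat V-V$ is Gaussian, and $(n-q)\widehat M$ is Wishart. Entrywise tail bounds give $\eta\le P\sqrt{\log(n)/n}$ with probability at least $1-1/n$. Take $\Phi=P\Phi_0$ with a sufficiently large exponent in $P$. Then $n\ge\Phi^{10}$ ensures (10) and all the smallness conditions below.

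**Step 4: The selections are correct.** Suppose the algorithm agrees with the frozen recursion through time $t$. Its search space is $\mathcal K=B\operatorname{col}(\widehat N)$, where $\widehat N=N$ for $t<m$ and $\widehat N=\widehat\Lambda_tN(N^\top\Lambda_tN)^{-1}$ otherwise. By (10), with $\eta'=P\Phi_0\eta$,

$$\|\widehat V(\widehat a_j+B\widehat Nz)-W(\nu_j+Nz)\|_1\le\eta'(1+\|z\|).$$

Lemma 2(ii) gives $\|WNz\|_1\ge cq\|z\|$. Comparison with $z=0$ shows that any minimizer $\widehat z$ satisfies $\|\nu_j+N\widehat z\|\le P$ and $\|\widehat z\|\le P$. These bounds do not depend on Lemma 2(iii), and the first is the radius $R$ used in Step 1.

The threshold $\tau\widehat v_j^{1/2}$ lies in $[\tau/P,P\tau]$. Our choice of $n$ makes it larger than the errors $P\eta'$ below, and much smaller than both $R^{-C}$ and the nonzero entries of $W$.

If $j$ is a source, Proposition 1 gives $\nu_j+Nz^\circ=e_j$ for some $\|z^\circ\|\le P$. Lemma 2(ii) and optimality imply $\|\widehat z-z^\circ\|\le P\eta'$. Thus $\widehat V\widetilde b_j$ is within $P\eta'$ of $w_j$, and $Z_j=T_j^c$.

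If $j$ is not a source, (5) and Assumption 2 allow us to apply Lemma 2(iii) to $\nu_j+N\widehat z$. This gives $|Z_j|<q-s$.

The algorithm therefore selects the next variable of $\pi$, with the correct set $Z_j$. Induction and (10) complete the proof. ∎

### B.5 Proof of Theorem 4

Let $k$ be a sufficiently large constant multiple of $d$. Apply Lemma 2 to every subspace spanned by at most $k$ columns of $B^{-1}$, and to all $i\ne j$. There are at most $p^{k+3}$ cases, so the total failure probability is at most $1/p$ when $q\ge Cd\log p$. Since $\log p\le q\le\kappa$, Gaussian tail bounds give

$$\eta:=\max_j\|\widehat V_{\cdot j}-V_{\cdot j}\|_1\le P\sqrt{\log(n)/n}$$

with probability at least $1-1/n$.

Suppose $A$ is ancestral and $j$ is a source. Split $v\in\mathbb R^A$ into blocks $v_0,v_1,\dots$ of $k$ entries, in decreasing order of magnitude. Then $\sum_{i\ge1}\|v_i\|\le\|v\|_1/\sqrt k$. Applying Lemma 2(ii) to $B^{-1}v_0$ and Lemma 2(i) to the other blocks gives

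$$\|V(b_j+v)\|_1-\|w_j\|_1\ge c_1q\|v\|-Cq\|v\|_1/\sqrt k,$$

where $c_1$ and $C$ do not depend on $k$. Also,

$$\|b_j+v\|_1-\|b_j\|_1\ge\|v\|_1-2\sqrt d\|v\|.$$

Take $\lambda=c_1q/(2\sqrt d)$, and choose $k$ so that $Cq/\sqrt k\le\lambda/2$. The population objective then increases by at least $\lambda\|v\|_1/2$. Sampling changes this increment by at most $\eta(2\|b_j\|_1+\|v\|_1)$. The minimizer therefore has $\ell_1$ error at most $P\eta$, and truncation at most doubles it. Hence at most $s$ entries of $\widehat V\widehat b_j$ exceed $\tau$ in magnitude.

If $j$ is not a source, comparison with $e_j$ gives $\|\widehat b_j\|_1\le P$. The vector $\widehat b_j$ has at most $d+1$ nonzero entries. By (5) and Lemma 2(iii), with $R=P$, more than $s$ entries of $\widehat V\widehat b_j$ exceed $R^{-C}-P\eta>\tau$ in magnitude. Thus the algorithm always selects a source. ∎

### B.6 Proof of Theorem 5

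Theorem 3 gives $\widehat{\mathcal D}=\mathcal D$ with probability tending to one. On the same event, $\widehat U=g(\widehat V,\widehat M)$, where $g$ is the frozen recursion. By (10), $g-U$ is holomorphic and bounded by one on a complex ball of radius $\eta_0$. Cauchy's estimates bound its second derivative by $P\Phi_0^4$ on the ball of half that radius.

Fix a matrix $E$ supported on $\mathcal D$ with $\|E\|_F=1$. Let $(J,K)$ be the gradient of $\langle E,g\rangle$ at $(V,M)$. Then

$$\langle E,\widehat U-U\rangle=\langle J,\widehat V-V\rangle+\langle K,\widehat M-M\rangle+O_{\mathbb P}(P\Phi_0^4\log(n)/n). \tag{11}$$

To bound the variance below, replace $U$ by $U+tE$ while keeping $(W,\Sigma)$ fixed. The order $\pi$ remains topological, so the frozen recursion returns $U+tE$ at the corresponding population inputs. These inputs move at speed at most $P$. Differentiating at $t=0$ gives $\|J\|_F+\|K\|_F\ge1/P$.

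The variance of the linear part of (11) is (4) with $M$ in place of $\widehat M$. It is within a factor $P$ of $(\|J\|_F^2+\|K\|_F^2)/n$, and hence is at least $1/(Pn)$. Because $n\ge\Phi^{10}$, the standardized remainder is $O_{\mathbb P}(n^{-1/10}\log n)$.

The first linear term is Gaussian. The second is independent of it and is an average of $n-q$ independent, identically distributed, centered Gaussian quadratic forms. Such forms have kurtosis at most 15. Lyapunov's theorem therefore gives asymptotic normality along every sequence of directions $E$.

Finally, the estimated gradient differs from $(J,K)$ by $O_{\mathbb P}(P\Phi_0^4\sqrt{\log(n)/n})$. Together with the variance bounds above, this shows that the ratio of estimated to true variance tends to one, uniformly in $E$. The Cramér–Wold device gives the multivariate limit and the level of the edge test. A pathway rejection requires rejection of every constituent null, including a true one, so its asymptotic type-I error is at most the nominal level. ∎

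## References

Anandkumar, A., Hsu, D., Javanmard, A., and Kakade, S. (2013). Learning linear Bayesian networks with latent variables. *ICML*.

Anderson, T. W. and Rubin, H. (1956). Statistical inference in factor analysis. *Third Berkeley Symposium*.

Candès, E. and Tao, T. (2005). Decoding by linear programming. *IEEE Transactions on Information Theory*, 51.

Chamberlain, G. (1977). An instrumental variable interpretation of identification in variance-components and MIMIC models. In *Kinometrics*. North-Holland.

Chandrasekaran, V., Parrilo, P., and Willsky, A. (2012). Latent variable graphical model selection via convex optimization. *Annals of Statistics*, 40.

Chen, L., Li, C., Shen, X., and Pan, W. (2024). Discovery and inference of a causal network with hidden confounding. *JASA*. arXiv:2309.09420.

Davidson, K. and Szarek, S. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. 1.

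Eberhardt, F., Glymour, C., and Scheines, R. (2005). On the number of experiments sufficient and in the worst case necessary to identify all causal relations among N variables. *UAI*.

Frot, B., Nandy, P., and Maathuis, M. (2019). Robust causal structure learning with some hidden variables. *JRSS B*, 81.

Hausman, J. and Taylor, W. (1983). Identification in linear simultaneous equations models with covariance restrictions: An instrumental variables interpretation. *Econometrica*, 51.

Karmalkar, S. and Price, E. (2019). Compressed sensing with adversarial sparse noise via L1 regression. *SOSA*.

Li, C., Shen, X., and Pan, W. (2023). Inference for a large directed acyclic graph with unspecified interventions. *JMLR*, 24.

MacWilliams, F. J. and Sloane, N. J. A. (1977). *The Theory of Error-Correcting Codes*. North-Holland.

Miao, W., Hu, W., Ogburn, E., and Zhou, X.-H. (2023). Identifying effects of multiple treatments in the presence of unmeasured confounding. *JASA*, 118.

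Pfister, N. and Peters, J. (2022). Identifiability of sparse causal effects using instrumental variables. *UAI*.

Rothenhäusler, D., Heinze, C., Peters, J., and Meinshausen, N. (2015). backShift: Learning causal cyclic graphs from unknown shift interventions. *NeurIPS*.

Shimizu, S. et al. (2011). DirectLiNGAM: A direct method for learning a linear non-Gaussian structural equation model. *JMLR*, 12.

Spielman, D., Wang, H., and Wright, J. (2012). Exact recovery of sparsely-used dictionaries. *COLT*.

Taeb, A., Gamella, J., Heinze-Deml, C., and Bühlmann, P. (2021). Learning and scoring Gaussian latent variable causal models with unknown additive interventions. arXiv:2101.06950.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Wang, M., Shen, X., and Pan, W. (2024). Causal discovery with generalized linear models through peeling algorithms. *JMLR*. arXiv:2310.16698.

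Zou, J., Li, W., and Lin, W. (2025). Semiparametric causal discovery and inference with invalid instruments. arXiv:2504.12085.

Zou, J., Li, W., and Lin, W. (2026). Using heteroscedasticity for causal discovery under hidden confounding. arXiv:2610.21219.
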